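\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}^{2}}
\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\newcommand{\HC}[1]{\mathcal{H}^{#1}_{\infty}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dimension estimates for Furstenberg-type sets]{A short proof of the dimension estimates for Furstenberg-type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Furstenberg sets, Hausdorff content, dimension function.}
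\subjclass{Primary 28A78, 28A80}

\begin{abstract}
Given a dimension function $\h$, a planar set is called an $F_\h$-set if in every direction some segment meets it in a set of positive $\HH{\h}$-measure. Molter and Rela proved that such a set has positive measure for the dimension functions that lie a suitable step below $\h^2$ or below $\h\sqrt{\cdot}$, and that its Hausdorff dimension is at least $\frac12$ when $\h$ is a negative power of the logarithm. We give a short and self-contained proof of these results.

We bound from above the Hausdorff content of the largest slice in each direction, and integrate over the directions. Both estimates then follow from one linear inequality and Cauchy--Schwarz, with no pigeonholing and no splitting of the slices into separated halves. The argument also removes the doubling hypothesis and allows a smaller step in both estimates.
\end{abstract}

\maketitle

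\section{Introduction}

In this paper we give a short proof of the lower bounds of Molter and Rela \cite{MR10} for the generalized Hausdorff measure of Furstenberg-type sets. We obtain them under weaker hypotheses than the original ones.

We start with the classical notion. Let $0<\alpha\le1$. A set $E\sub\RR$ is an \textit{$F_\alpha$-set} if every direction is the direction of a segment $\ell$ with $\dim(\ell\cap E)\ge\alpha$, where $\dim$ denotes Hausdorff dimension. Wolff \cite{Wol99} showed that such a set satisfies
\begin{equation}\label{eq:wolff}
\dim(E)\ge\max\Big\{2\alpha,\ \alpha+\frac12\Big\},
\end{equation}
and gave examples of dimension at most $\frac{1+3\alpha}{2}$. For other proofs and extensions of \eqref{eq:wolff} see \cite{Her19}, \cite{HSY22} and \cite{LS20}. Ren and Wang \cite{RW23}, building on work of Orponen and Shmerkin \cite{OS23}, proved that $\frac{1+3\alpha}{2}$ is the sharp lower bound. These results concern power laws. Finer information requires a larger scale of measures.

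\begin{definition}
We write $\mathbb{H}$ for the class of \textit{dimension functions}, that is, the non-decreasing, right continuous functions $h:[0,\infty)\to[0,\infty)$ that vanish at $0$ and only there. We call $h$ \textit{doubling} if $h(2x)\le Ch(x)$ for some constant $C$, and we write $g\prec h$ if $h(x)/g(x)\to0$ as $x\to0^+$.
\end{definition}

For $h\in\mathbb{H}$ and $0<\delta\le\infty$, let $\HH{h}_\delta(E)$ be the infimum of $\sum_i h(\diam E_i)$ over the countable coverings of $E$ by sets $E_i$ of diameter less than $\delta$. The Hausdorff measure is $\HH{h}=\sup_{\delta>0}\HH{h}_\delta$, and $\HC{h}$ is the Hausdorff \textit{content}. Formulas for dimension functions that involve logarithms are meant for small $x$ only.

\begin{definition}
Let $\h\in\mathbb{H}$. We call $E\sub\RR$ an \textit{$F_\h$-set} if every direction is the direction of a segment $\ell$ with $\HH{\h}(\ell\cap E)>0$. When $\h(x)=x^\alpha$ we speak of \textit{$F_\alpha^+$-sets}.
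\end{definition}

The exponents in \eqref{eq:wolff} correspond to the functions $\h^2$ and $\h\sqrt{\cdot}$. In general one has to step below these functions: for $\h(x)=x$, Kakeya sets of zero area are $F_\h$-sets of zero $\HH{\h^2}$-measure. In the Kakeya case the size of the step was studied by Keich \cite{Kei99}. For general $\h$ there is the following result, which collects Theorems 3.1, 4.4 and 5.1 and Corollary 5.2 of \cite{MR10}.

\begin{theorem}[Molter and Rela]\label{thm:MR}
Let $\h,h\in\mathbb{H}$, with $\h$ doubling, and let $E$ be an $F_\h$-set.
\begin{enumerate}
\item[(a)] If $h\prec\h^2$ and $\displaystyle\sum_k\h(2^{-k})\sqrt{\frac{k}{h(2^{-k})}}<\infty$, then $\HH{h}(E)>0$.
\item[(b)] If $\h(x)\le Cx^\alpha$ for some $0<\alpha<1$, $h\prec\h$ and $\displaystyle\sum_k\Big(\frac{\h(2^{-k})}{h(2^{-k})}\Big)^{\frac{2\alpha}{2\alpha+1}}<\infty$, then $\HH{h\sqrt{\cdot}}(E)>0$.
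\item[(c)] If $\h(x)=\log^{-\theta}(\frac1x)$ with $\theta>0$, then $\dim(E)\ge\frac12$.
\end{enumerate}
\end{theorem}

The only proof we know in this generality is the original one, which reappears in \cite{MR12} and \cite{Rel14}. It first makes the mass of the slices uniform by pigeonholing, and then decomposes the set of directions according to the scale of the covering that carries this mass. Part (a) is derived from the Vitali covering lemma and the $L^2$ bound for the Kakeya maximal function. Parts (b) and (c) use a lemma that splits each slice into two separated halves, a net of directions, and a geometric count of the lines through two balls.

Our purpose is to show that these steps can be avoided. We cover a null set by dyadic squares and, at each scale and for each slope, we consider the largest content that a line of that slope can pick up. If the integrals of these quantities are summable over the scales, then in almost every direction all the slices are null. No slice has to be large at any particular scale, so there are no thresholds to choose. In place of the splitting lemma we use a one-line observation: in a finite graph with $R$ ordered pairs of adjacent vertices, some vertex has at most $\sqrt R$ neighbours.

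The two counts that underlie the proof are classical. Counting the squares shared by two lines is the idea of C\'ordoba \cite{Cor77} behind the maximal inequality; here it is carried out directly, in a few lines. Counting the lines through two distant squares is the idea of Wolff \cite[Remark 1.5]{Wol99}, also used in \cite{MR10}. Coverings in which each point is covered infinitely often, combined with a Borel--Cantelli argument, were used for this problem by Katz and Tao \cite{KT01}. The hyperdyadic scales of the last section come from \cite{KT01} and \cite{MR10}. Our contribution is the organization of the proof around the integrated content, together with Lemma \ref{lem:pairs}. No result from these papers is used in the proof of Theorem \ref{thm:MR}.

The plan is as follows. Section \ref{sec:not} fixes the notation and reduces everything to estimates at a single scale. Parts (a), (b) and (c) of Theorem \ref{thm:MR} are proved, each in a stronger form, in Sections \ref{sec:h2}, \ref{sec:sqrt} and \ref{sec:F0} respectively.

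\section{Notation, definitions and two lemmas}\label{sec:not}

We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the scale, and $|A|$ for the Lebesgue measure of $A\sub\mathbb{R}$. From now on $\h\in\mathbb{H}$ is fixed, and it need not be doubling. The content $\HC{\h}$ is countably subadditive. It has the same null sets as $\HH{\h}$, because a covering with $\sum_i\h(\diam E_i)<\h(\delta)$ uses only sets of diameter less than $\delta$. A segment of length at most $nr$, with $n\in\mathbb{N}$, has content at most $n\h(r)$.

\begin{definition}
A set $E\sub\RR$ is \textit{thin} if, for almost every $a\in[0,1]$, all the lines $\ell$ of slope $a$ satisfy $\HH{\h}(\ell\cap E)=0$.
\end{definition}

An $F_\h$-set is not thin. Translates and countable unions of thin sets are thin. Hence, to prove that $\HH{g}(E)>0$ for every $F_\h$-set $E$, it suffices to show that the $\HH{g}$-null subsets of $[0,1)^2$ are thin.

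For $k\ge1$ and $\delta=2^{-k}$, let $\cD_k$ be the family of dyadic squares $Q=[x_Q,x_Q+\delta)\times[y_Q,y_Q+\delta)$ contained in $[0,1)^2$.

\begin{definition}
Let $a\in[0,1]$. A family $\cS\sub\cD_k$ is \textit{$a$-aligned} if
\begin{equation}\label{eq:aligned}
\big|a(x_Q-x_{Q'})-(y_Q-y_{Q'})\big|<2\delta\qquad\text{for all }Q,Q'\in\cS.
\end{equation}
The \textit{shadow} of $\cS$ is $X(\cS)=\bigcup_{Q\in\cS}[x_Q,x_Q+\delta)$. For $\cQ\sub\cD_k$ we put
\[
M_\cQ(a):=\max\big\{\HC{\h}(X(\cS)):\ \cS\sub\cQ\text{ is $a$-aligned}\big\},
\]
and we let $\cS_a$ be a family attaining the maximum.
\end{definition}

For each pair $Q,Q'$, the values of $a$ that satisfy \eqref{eq:aligned} form an interval. So $[0,1]$ splits into finitely many intervals on each of which the list of aligned families does not change, and we take $\cS_a$ constant on each of them. All the integrands in our single scale estimates are therefore step functions.

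If the line $\ell$ given by $y=ax+b$ meets $Q$, then $|ax_Q+b-y_Q|<\delta$. Thus the squares of $\cQ$ that meet $\ell$ form an $a$-aligned family. The part of $\ell$ above an interval of length $r$ has length at most $2r$, hence content at most $2\h(r)$. It follows that
\begin{equation}\label{eq:slice}
\HC{\h}\Big(\ell\cap\bigcup_{Q\in\cQ}Q\Big)\le2M_\cQ(a)\qquad\text{for every line $\ell$ of slope }a\in[0,1].
\end{equation}

A sequence of families $\cQ_k\sub\cD_k$ is a \textit{strong cover} of $E$ if each point of $E$ lies in a square of $\cQ_k$ for infinitely many $k$. The first lemma is standard.

\begin{lemma}\label{lem:cover}
If $g\in\mathbb{H}$, $E\sub[0,1)^2$ and $\HH{g}(E)=0$, then $E$ has a strong cover with $\sum_kg(2^{-k})\,\#\cQ_k<\infty$.
\end{lemma}

\begin{proof}
For each $n\ge1$, cover $E$ by sets $E_{n,i}$ with $0<\diam E_{n,i}\le2^{-n}$ and $\sum_ig(\diam E_{n,i})\le2^{-n}$. The diameters can be taken positive because $g(0^+)=0$. If $2^{-k}\le\diam E_{n,i}<2^{-k+1}$, put into $\cQ_k$ the squares of $\cD_k$ that meet $E_{n,i}$. There are at most nine of them, so $\sum_kg(2^{-k})\,\#\cQ_k\le9$. The $n$-th covering places each point of $E$ in a square of some $\cQ_k$ with $k\ge n$.
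\end{proof}

\begin{lemma}\label{lem:thin}
If $E$ has a strong cover with $\sum_k\int_0^1M_{\cQ_k}(a)\,da<\infty$, then $E$ is thin.
\end{lemma}

\begin{proof}
For almost every $a$ we have $\sum_kM_{\cQ_k}(a)<\infty$. If $\ell$ has such a slope, then \eqref{eq:slice} gives $\HC{\h}(\ell\cap E)\le2\sum_{k\ge n}M_{\cQ_k}(a)$ for every $n$, and the right side tends to $0$.
\end{proof}

It remains to estimate $\int_0^1M_\cQ$ in terms of $\#\cQ$. We will do so by reading \eqref{eq:aligned} first as a restriction on $x_Q-x_{Q'}$, and then as a restriction on $a$.

\section{The \texorpdfstring{$\h\to\h^2$}{h to h2} estimate}\label{sec:h2}

In this section we prove the bound that corresponds to $\dim(E)\ge2\alpha$.

\begin{theorem}\label{thm:h2}
Let $\h,h\in\mathbb{H}$ satisfy
\begin{equation}\label{eq:condA}
\sum_k\frac{k\,\h^2(2^{-k})}{h(2^{-k})}<\infty.
\end{equation}
Then $\HH{h}(E)>0$ for every $F_\h$-set $E$.
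\end{theorem}

The terms of \eqref{eq:condA} are the squares of the terms of the series in Theorem \ref{thm:MR}(a), so that statement is a special case.

\begin{proof}
Let $\cQ\sub\cD_k$ and $\delta=2^{-k}$. If $Q,Q'\in\cS_a\cap\cS_{a'}$, then subtracting the two instances of \eqref{eq:aligned} gives $|a-a'|\,|x_Q-x_{Q'}|<4\delta$. Hence $\cS_a\cap\cS_{a'}$ occupies at most $1+4/|a-a'|\le5/|a-a'|$ of the $2^k$ columns of $\cD_k$. By \eqref{eq:aligned} it has at most two squares in each column. With $A_Q:=\{a\in[0,1]:Q\in\cS_a\}$ we get
\[
\sum_{Q\in\cQ}|A_Q|^2=\int_0^1\!\!\int_0^1\#(\cS_a\cap\cS_{a'})\,da\,da'\le4\int_0^1\min\Big\{2^k,\frac5t\Big\}\,dt\lesssim k.
\]
Since $M_\cQ(a)\le\h(\delta)\,\#\cS_a$, the Cauchy--Schwarz inequality yields
\[
\int_0^1M_\cQ\le\h(\delta)\sum_{Q\in\cQ}|A_Q|\lesssim\h(\delta)\sqrt{k\,\#\cQ}.
\]

Now take an $\HH{h}$-null subset of $[0,1)^2$ and its strong cover from Lemma \ref{lem:cover}. By Cauchy--Schwarz again,
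\[
\sum_k\int_0^1M_{\cQ_k}\lesssim\Big(\sum_k\frac{k\,\h^2(2^{-k})}{h(2^{-k})}\Big)^{1/2}\Big(\sum_kh(2^{-k})\,\#\cQ_k\Big)^{1/2}<\infty.
\]
By Lemma \ref{lem:thin}, the set is thin.
\end{proof}

For power functions the theorem reads as follows.

\begin{corollary}\label{cor:h2}
If $E$ is an $F_\alpha^+$-set and $h(x)=x^{2\alpha}\log^\theta(\frac1x)$ with $\theta>2$, then $\HH{h}(E)>0$.
\end{corollary}

\begin{remark}
The corresponding statement in \cite{MR10} needs an exponent $\theta>3$. For Kakeya sets, Keich's bound \cite{Kei99} remains better than the case $\alpha=1$ of the corollary.
\end{remark}

\section{The \texorpdfstring{$\h\to\h\sqrt{\cdot}$}{h to h sqrt} estimate}\label{sec:sqrt}

We turn to the bound that corresponds to $\dim(E)\ge\alpha+\frac12$. The next lemma expresses that, for a typical slope, an aligned family consists of one cluster and a few other squares.

\begin{lemma}\label{lem:pairs}
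Let $\cQ\sub\cD_k$ and $\delta=2^{-k}$. For every $s>0$,
\[
\int_0^1M_\cQ\le3\h(s)+2\h(\delta)\sqrt{\frac{\delta}{s}}\;\#\cQ.
\]
\end{lemma}

\begin{proof}
Since $M_\cQ\le\h(\delta)\,\#\cQ$, we may assume that $s\ge\delta$. Say that $Q$ is \textit{far} from $Q'$ if $|x_Q-x_{Q'}|>s$, and let $R(a)$ be the number of ordered far pairs in $\cS_a$. A far pair satisfies \eqref{eq:aligned} only for $a$ in an interval of length at most $4\delta/s$. Therefore
\begin{equation}\label{eq:R}
\int_0^1R(a)\,da\le\frac{4\delta}{s}(\#\cQ)^2.
\end{equation}

If $\cS_a\neq\emptyset$, choose the square $Q\in\cS_a$ that is far from the fewest squares of $\cS_a$, say from $r$ of them. Each of these $r$ squares is itself far from at least $r$ squares of $\cS_a$, so $r^2\le R(a)$. The shadow of all the other squares lies in $[x_Q-s,x_Q+2s]$. Thus, for every $a$,
\[
M_\cQ(a)\le3\h(s)+\h(\delta)\sqrt{R(a)}.
\]
Integrate, and use Cauchy--Schwarz and \eqref{eq:R}.
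\end{proof}

The estimate now follows by choosing $s$ at each scale.

\begin{theorem}\label{thm:sqrt}
Let $\h,h\in\mathbb{H}$ and $s_k:=\big(\h(2^{-k})/h(2^{-k})\big)^2$. If
\begin{equation}\label{eq:condB}
\sum_k\h(s_k)<\infty,
\end{equation}
then $\HH{h\sqrt{\cdot}}(E)>0$ for every $F_\h$-set $E$.
\end{theorem}

\begin{proof}
Take an $\HH{h\sqrt{\cdot}}$-null subset of $[0,1)^2$ and its strong cover from Lemma \ref{lem:cover}. Lemma \ref{lem:pairs} with $s=s_k$ gives
\[
\sum_k\int_0^1M_{\cQ_k}\le3\sum_k\h(s_k)+2\sum_kh(2^{-k})\,2^{-k/2}\,\#\cQ_k<\infty.
\]
By Lemma \ref{lem:thin}, the set is thin.
\end{proof}

Under the hypotheses of Theorem \ref{thm:MR}(b) we have $s_k\to0$ and $\sum_ks_k^{\alpha/(2\alpha+1)}<\infty$. For large $k$, $\h(s_k)\lesssim s_k^\alpha\le s_k^{\alpha/(2\alpha+1)}$. So \eqref{eq:condB} holds, and Theorem \ref{thm:MR}(b) is proved.

Taking $\h(x)=x^\alpha$ and $h(x)=x^\alpha\log^\theta(\frac1x)$ we have $\h(s_k)\lesssim k^{-2\alpha\theta}$, which gives the following.

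\begin{corollary}\label{cor:sqrt}
If $E$ is an $F_\alpha^+$-set and $g(x)=x^{\alpha+\frac12}\log^\theta(\frac1x)$ with $\theta>\frac1{2\alpha}$, then $\HH{g}(E)>0$.
\end{corollary}

\begin{remark}
The corresponding statement in \cite{MR10} needs $\theta>1+\frac1{2\alpha}$, so again one logarithm is saved. Corollaries \ref{cor:h2} and \ref{cor:sqrt} serve only to compare the conditions on the step: for $0<\alpha<1$, both are weaker than the much deeper theorem of \cite{RW23}.
\end{remark}

\section{Zero dimensional slices}\label{sec:F0}

Lemma \ref{lem:pairs} makes no assumption on $\h$, so it also applies to functions that tend to zero more slowly than every power. For these it is convenient to use fewer scales.

\begin{theorem}\label{thm:zero}
Let $\h\in\mathbb{H}$ satisfy $\int_1^\infty\h(2^{-t})\,\frac{dt}{t}<\infty$. Then $\dim(E)\ge\frac12$ for every $F_\h$-set $E$.
\end{theorem}

\begin{proof}
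It suffices to show that a set $E\sub[0,1)^2$ with $\dim(E)<\frac12$ is thin. Choose $\beta>\dim(E)$, $\lambda>1$ and $\e>0$ such that $\eta:=\frac{1-\e}{2}-\lambda\beta>0$. By Lemma \ref{lem:cover}, $E$ has a strong cover with $\#\cQ_k\lesssim2^{\beta k}$.

Let $k_j:=\lceil\lambda^j\rceil$, considering only those $j$ beyond which this sequence increases strictly. Let $\cQ'_j$ consist of the squares of $\cD_{k_j}$ that contain a square of $\cQ_k$ for some $k_j\le k<k_{j+1}$. These families, with the empty family at all other scales, are again a strong cover of $E$, and $\#\cQ'_j\lesssim2^{\beta k_{j+1}}\lesssim2^{\lambda\beta k_j}$. Lemma \ref{lem:pairs} with $s=2^{-\e k_j}$ gives
\[
\int_0^1M_{\cQ'_j}\lesssim\h(2^{-\e k_j})+2^{-\eta k_j}\le\frac1{\log\lambda}\int_{\e\lambda^{j-1}}^{\e\lambda^j}\h(2^{-t})\,\frac{dt}{t}+2^{-\eta k_j},
\]
where the last step uses that $\h$ is non-decreasing. The right side is summable in $j$, so $E$ is thin by Lemma \ref{lem:thin}.
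\end{proof}

The first case of the next corollary is Theorem \ref{thm:MR}(c).

\begin{corollary}
Every $F_\h$-set has dimension at least $\frac12$ if $\h(x)=\log^{-\theta}(\frac1x)$ with $\theta>0$, or if $\h(x)=(\log\log\frac1x)^{-\theta}$ with $\theta>1$.
\end{corollary}

In the other direction, Molter and Rela \cite{MR13} constructed $F_\h$-sets of dimension $\frac12$ for $\h(x)=\log^{-\theta}(\frac1x)$. The value $\frac12$ in Theorem \ref{thm:zero} therefore cannot be increased.

\end{document}
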